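\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{nthm}{Theorem}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\LP}{\mathscr{L}\text{-}\mathscr{P}^{+}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{On Quotients of Gamma Functions as Multiplier Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Craven and Csordas conjectured in 2006 that the Fox--Wright function
\(\sum_k\frac{(mk)!}{((m+1)k)!}\frac{x^k}{k!}\) has only negative roots for every positive
integer \(m\). This was known for \(m\le3\). We prove the conjecture and solve the
corresponding problem for all real parameters \(a,b\ge0\): the numbers
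\(\Gamma(ak+1)/\Gamma(bk+1)\) form a multiplier sequence if and only if \(a=0\), or \(b/a\) is a
positive integer, or \(b-a\ge1\). In the remaining cases with \(a<b\), the roots of the generating
function lie in the left half plane, but only finitely many of them are real. The proof rests on two
general results. The first concerns averages of dilated Mittag-Leffler functions. The second extends
Laguerre's theorem on multipliers to a class of meromorphic functions, and is proved by deforming
Jensen polynomials.
\end{abstract}
\maketitle

\hfill\begin{minipage}{42ex}\footnotesize
The shortest path between two truths in the real domain passes through the complex domain.\\
\hspace*{\fill}(Attributed to J.\,Hadamard.)
\end{minipage}

\bigskip
\centerline{\textbf{Table of contents.}}
\begin{enumerate}
\item[1.] Multiplier sequences and Fox--Wright functions.
\item[2.] Formulation of main results.
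\item[3.] Averages of dilated Mittag-Leffler functions.
\item[4.] Quotients of Gamma functions as moment sequences.
\item[5.] Jensen polynomials without multiple roots.
\item[6.] Location of the roots: proofs of Theorems \ref{TCC}, \ref{TClass} and \ref{THalf}.
\item[7.] Concluding remarks.
\item[] References.
\end{enumerate}

\section{Multiplier sequences and Fox--Wright functions.}

Let \(\{\gamma_k\}_{k\ge0}\) be a sequence of non-negative numbers.

\begin{defn}
The sequence \(\{\gamma_k\}\) is a \textsf{multiplier sequence} if, whenever a real polynomial
\(\sum p_kx^k\) has only real roots, the polynomial \(\sum\gamma_kp_kx^k\) has only real roots or
vanishes identically. The \textsf{Jensen polynomials} of the sequence are
\[
\mathscr{J}_n(x)=\sum_{0\le k\le n}\binom nk\gamma_kx^k,\qquad n=1,2,\dots
\]
\end{defn}

Termwise products and termwise limits of multiplier sequences are multiplier sequences.

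\begin{defn}
The \textsf{Laguerre--P\'olya class} \(\LP\) consists of the entire functions
\(cx^ne^{\alpha x}\prod_j(1+\alpha_jx)\), where \(c,\alpha,\alpha_j\ge0\), \(\sum\alpha_j<\infty\), and
\(n\) is a non-negative integer.
\end{defn}

\begin{nthm}[P\'olya, Schur]
The following are equivalent: \(\{\gamma_k\}\) is a multiplier sequence;
\(\sum\gamma_kx^k/k!\in\LP\); each \(\mathscr{J}_n\) has only real roots or vanishes identically.
\end{nthm}

\begin{defn}
A \textsf{Laguerre function} is an entire function of the form
\[
\psi(s)=ce^{\alpha s}\prod_j\Big(1+\frac s{t_j}\Big)e^{-s/t_j},\qquad
c>0,\quad\alpha\in\mathbb{R},\quad t_j>0,\quad\sum t_j^{-2}<\infty .
\]
\end{defn}

\begin{nthm}[Laguerre]
If \(\psi\) is a Laguerre function, then \(\{\psi(k)\}\) is a multiplier sequence.
\end{nthm}

Both theorems can be found in \cite{PoSch} and in \cite[Chapter VIII]{Lev}. The basic example of a
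Laguerre function is \(1/\Gamma(ps+\beta)\) with \(p\ge0\), \(\beta>0\).

The situation changes when the interpolating function has poles. Craven and Csordas
\cite[Problem 1.1]{CrCs} asked which meromorphic functions may take the place of \(\psi\). The
simplest quotients of Gamma functions are
\begin{equation}\label{Defgamma}
\gamma_{a,b}(s)=\frac{\Gamma(as+1)}{\Gamma(bs+1)},\qquad a,b\ge0 .
\end{equation}
For \(a\le b\) they generate the entire \textsf{Fox--Wright functions}
\begin{equation}\label{DefF}
F_{a,b}(x)=\sum_{k\ge0}\frac{\Gamma(ak+1)}{\Gamma(bk+1)}\,\frac{x^k}{k!}.
\end{equation}

\begin{rem}\label{RGauss}
If \(a=0\), or if \(b=qa\) with a positive integer \(q\), then \(\gamma_{a,b}\) is a Laguerre function.
Indeed, by the Gauss multiplication formula,
\[
\gamma_{a,qa}(s)=\textup{const}\cdot q^{-qas}\prod_{1\le j<q}\frac1{\Gamma(as+j/q)} .
\]
For all other \(a,b\) the function \(\gamma_{a,b}\) has a pole at \(s=-1/a\), and Laguerre's theorem
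does not apply.
\end{rem}

Two lines in the \((a,b)\)-plane have been studied. On the line \(a=1\) we find the Mittag-Leffler
functions
\[
F_{1,\mu}(x)=E_\mu(x)=\sum_{k\ge0}\frac{x^k}{\Gamma(\mu k+1)} .
\]
Wiman \cite{Wim} stated that all their roots are negative if \(\mu\ge2\). A complete proof was given by
Ostrovskii and Peresyolkova \cite{OsPe}. The line \(b=a+1\) is the subject of the following
conjecture.

\begin{conj}[{Craven, Csordas \cite[Conjecture 3.17]{CrCs}}]
For every positive integer \(m\), the function \(F_{m,m+1}\) has only negative roots. Equivalently,
\(\{(mk)!/((m+1)k)!\}\) is a multiplier sequence.
\end{conj}

For \(m=1\) the function is \(\cosh\sqrt x\). The case \(m=2\) was proved in \cite{CrCs}. The case
\(m=3\) was proved very recently by Lucas \cite{Luc}, with the help of an explicit hypergeometric
density. We know of no earlier proof for any \(m\ge4\).

Our approach has parallels in the work of Katsnelson \cite{Kat} on Steiner and Weyl polynomials, where
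other Fox--Wright functions arise from volumes of tubes. Three devices are used together there.
Factors which are Laguerre functions are split off. The remaining quotient of Gamma functions is
written as a sequence of moments, so that the generating function becomes an average of dilated
exponentials or cosines. Finally, information on roots passes between an entire function and its
Jensen polynomials. We average dilates of a Mittag-Leffler function and allow the averaging
measure to be signed. We also use the third device in the opposite direction, from the polynomials to
the function.

\section{Formulation of main results.}

\paragraph{\textbf{The roots of the functions \(F_{a,b}\).}}
The conjecture is true, and \(m\) need not be an integer.

\begin{thm}\label{TCC}
Let \(m\ge1\) be real and let \(R_m=4m^m/(m+1)^{m+1}\). All roots of \(F_{m,m+1}\) are negative and
simple. Each of the intervals
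\[
\big(-\pi^2j^2/R_m,\ -\pi^2(j-1)^2/R_m\big),\qquad j=1,2,\dots,
\]
contains exactly one root.
\end{thm}

Our main theorem covers all values of the parameters. It contains both the conjecture and Wiman's
theorem.

\begin{thm}\label{TClass}
Let \(a,b\ge0\). The sequence \(\{\Gamma(ak+1)/\Gamma(bk+1)\}_{k\ge0}\) is a multiplier sequence if and
only if at least one of the following conditions holds:
\[
\textup{(i)}\ \ a=0;\qquad\textup{(ii)}\ \ b/a\ \text{is a positive integer};\qquad
\textup{(iii)}\ \ b-a\ge1 .
\]
\end{thm}

The next theorem describes what happens when reality of the roots fails.

\begin{thm}\label{THalf}
Let \(0\le a\le b\).
\begin{enumerate}
\item If \(\sum g_kx^k\in\LP\) and \(g_0>0\), then all roots of \(\sum\gamma_{a,b}(k)g_kx^k\) lie in the
open left half plane. In particular, this holds for \(F_{a,b}\) and for the Jensen polynomials of
\(\{\gamma_{a,b}(k)\}\).
\item If none of the conditions \textup{(i)--(iii)} holds, then \(F_{a,b}\) has infinitely many roots,
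and only finitely many of them are real.
\end{enumerate}
\end{thm}

\paragraph{\textbf{Two general sources of multiplier sequences.}}
The sufficiency of (iii) is derived from two theorems which do not refer to the family
\eqref{Defgamma}. We write \(\|\nu\|\) for the total variation of a measure \(\nu\), and put \(0^0=1\).

\begin{thm}\label{TML}
Let \(\mu\ge2\), let \(\nu\) be a real measure on \([0,1]\) with \(\|\nu\|\le1\), and let
\(\rho_k=1-\int u^k\,d\nu(u)\). Then
\begin{equation}\label{Deff}
f(x)=\sum_{k\ge0}\frac{\rho_k\,x^k}{\Gamma(\mu k+1)}\in\LP .
\end{equation}
If \(\mu\le4\) and \(\|\nu\|<1\), the roots of \(f\) are simple.
\end{thm}

\begin{thm}\label{TMer}
Let \(\gamma\) be a quotient of two Laguerre functions which has no poles in \((-1,0)\). Let \(N(t)\) be
the number of zeros minus the number of poles of \(\gamma\) in \([-t,0]\), counted with multiplicity. If
\begin{equation}\label{Corr}
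\fl t\le N(t)\le\fl{2t}\qquad\text{for all } t>0,
\end{equation}
then \(\{\gamma(k)\}\) is a multiplier sequence.
\end{thm}

Theorem \ref{TML} is proved in Section \ref{SML}, and Theorem \ref{TMer} in Section \ref{SJen}.

\begin{rem}
By Theorem \ref{TClass}, two of these hypotheses are sharp. Theorem \ref{TML} fails for \(1<\mu<2\),
already with \(\nu=0\). In \eqref{Corr} the bound \(\fl t\) cannot be replaced by \(\fl{\delta t}\) with
\(0<\delta<1\). To see this, take \(\gamma_{a,a+\delta}\) with \(0<a<1\) and \(\delta/a\) not an integer.
\end{rem}

\begin{rem}
For \(\mu=2\), Theorem \ref{TML} is essentially a theorem of Duffin and Schaeffer \cite{DuSc}, and Lucas
\cite{Luc} used it in this form for \(m=3\). The use of sign changes for \(E_\mu\) goes back to
\cite{Wim}. In Theorem \ref{TMer} we exclude multiple roots by means of the sign of a quadratic form. We
take this idea from Kabluchko and Marynych \cite{KaMa}, who apply it to powers of the operator
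\(x\,d/dx\) and show that \(\{(k!)^{-s}\}\) is a multiplier sequence exactly when \(s=0\) or \(s\ge1\).
\end{rem}

\section{Averages of dilated Mittag-Leffler functions.}\label{SML}

The function \eqref{Deff} can be written as
\begin{equation}\label{Aver}
f(x)=E_\mu(x)-\int_{[0,1]}E_\mu(ux)\,d\nu(u).
\end{equation}
We shall find points of the negative axis at which \(E_\mu\) dominates all its dilates and has
alternating signs. In the two lemmas below \(2\le\mu\le4\), and
\[
\sigma=\sin\frac\pi\mu,\qquad\kappa=\cot\frac\pi\mu\ge0,\qquad
\eta=\begin{cases}1-2/\mu,&\mu\le3,\\ 1,&\mu>3.\end{cases}
\]

\begin{lem}\label{LRep}
For \(v\ge0\),
\begin{equation}\label{Rep}
E_\mu\big(-(v/\sigma)^\mu\big)=\frac2\mu\,e^{\kappa v}\cos v+\omega(v),\qquad|\omega(v)|\le\eta .
\end{equation}
For \(r\ge0\) and \(|\varphi|\le\pi\),
\begin{equation}\label{Growth}
|E_\mu(re^{i\varphi})|\le2\exp\big(r^{1/\mu}\cos(\varphi/\mu)\big).
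\end{equation}
\end{lem}

\begin{proof}
For \(\mu=2\) both statements follow from \(E_2(x)=\cosh\sqrt x\). Let \(\mu>2\). In proving \eqref{Rep}
we may assume that \(\mu\ne3\), since the case \(\mu=3\) follows by letting \(\mu\uparrow3\). Put
\(z=v/\sigma>0\). Hankel's formula for \(1/\Gamma\) gives
\[
E_\mu(-z^\mu)=\frac1{2\pi i}\int\frac{e^{zp}\,p^{\mu-1}}{p^\mu+1}\,dp,
\]
where the contour is a loop around the negative axis and the closed unit disc. Collapse the loop onto
the negative axis. We cross the poles \(p=e^{\pm i\pi/\mu}\) and, if \(\mu>3\), the poles
\(p=e^{\pm3i\pi/\mu}\). The residue at a pole \(p\) is \(e^{zp}/\mu\). The two sides of the axis contribute
\[
I(z)=\frac{\sin\pi\mu}\pi\int_0^\infty\frac{e^{-zt}\,t^{\mu-1}}{|t^\mu e^{i\pi\mu}+1|^2}\,dt,
\qquad|I(z)|\le|I(0)| .
\]
The first pair of poles gives the main term of \eqref{Rep}. Letting \(z\to0\), we find that
\(I(0)=1-2/\mu\) if \(\mu<3\), and \(I(0)=1-4/\mu\) if \(\mu>3\). Thus \(|\omega|\le1-2/\mu\) for
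\(\mu<3\). For \(3<\mu\le4\) the second pair of poles lies in the left half plane, so that
\(|\omega|\le2/\mu+(4/\mu-1)<1\).

The function \(E_\mu(x)\exp(-x^{1/\mu})\) has order at most \(1/\mu<1/2\) in the plane cut along the
negative axis. By \eqref{Rep}, its modulus on both sides of the cut is at most \(2/\mu+\eta\le2\). The
Phragm\'en--Lindel\"of theorem gives \eqref{Growth}.
\end{proof}

\begin{lem}\label{LRec}
There are points \(0=x_0<x_1<x_2<\cdots\), tending to infinity, such that
\begin{equation}\label{Record}
(-1)^jE_\mu(-x_j)=\max_{0\le x\le x_j}|E_\mu(-x)|>0,\qquad
x_j<\Big(\frac{(j+\frac12)\pi}\sigma\Big)^{\mu}.
\end{equation}
For \(\mu=2\) one can take \(x_j=\pi^2j^2\).
\end{lem}

\begin{proof}
Denote the left hand side of \eqref{Rep} by \(\Phi(v)\), and let
\(I_j=[(j-\frac12)\pi,(j+\frac12)\pi]\). On \(I_j\) the function \((-1)^j\frac2\mu e^{\kappa v}\cos v\) is
non-negative. Its maximum is \(ML^j\), where \(L=e^{\pi\kappa}\ge1\) and \(M\ge2/\mu\) does not depend on
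\(j\). We claim that
\begin{equation}\label{Gain}
M(L-1)\ge2\eta .
\end{equation}
If \(\mu\le3\), then \(\kappa=\tan(\pi\eta/2)\ge\pi\eta/2\), whence
\(M(L-1)\ge\frac23\cdot\frac{\pi^2}2\,\eta\ge2\eta\). If \(\mu>3\), then \(L>e^{\pi/\sqrt3}>6\), whence
\(M(L-1)>5/2\).

For \(j\ge1\) let \(v_j\) be a point where \((-1)^j\Phi\) attains its maximum over \(I_j\). By \eqref{Rep}
and \eqref{Gain},
\[
(-1)^j\Phi(v_j)\ge ML^j-\eta\ge ML^{j-1}+\eta>\eta .
\]
At the endpoints of \(I_j\) we have \(|\Phi|\le\eta\), so \(v_j\) is an interior point. Further,
\((-1)^j\Phi\ge-\eta\) on \(I_j\), and \(|\Phi|\le ML^{j-1}+\eta\) on \([0,(j-\frac12)\pi]\). Hence
\((-1)^j\Phi(v_j)=\max_{[0,v_j]}|\Phi|\). Put \(x_j=(v_j/\sigma)^\mu\). For \(\mu=2\) we have
\(\Phi(v)=\cos v\) and \(v_j=\pi j\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{TML}]
First let \(\mu\le4\) and \(\|\nu\|<1\). Then \(\rho_k>0\), so \(f\) has no roots on \([0,\infty)\). By
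\eqref{Aver} and \eqref{Record},
\[
(-1)^jf(-x_j)\ge(1-\|\nu\|)\,|E_\mu(-x_j)|>0,\qquad j\ge0 .
\]
Thus each interval \((-x_j,-x_{j-1})\) contains an odd number of roots, counted with multiplicity.
Select one root in each interval. We show that there are no others.

Suppose that there is another root. Then there are at least two, because non-real roots come in
conjugate pairs and the number of roots in each interval is odd. Let \(n(r)\) be the number of roots in
the disc \(|x|\le r\), and put \(w=\sigma r^{1/\mu}/\pi\). By the inequality for \(x_j\) in
\eqref{Record}, we have \(n(r)\ge\fl{w-\frac12}+2\) for large \(r\). The difference between
\(\fl{w-\frac12}\) and \(w-1\) is a periodic function of \(w\) with mean zero. Since \(dr/r=\mu\,dw/w\), it
follows that
\[
\int_0^r\frac{n(t)}t\,dt\ \ge\ \mu w+\mu\log w-O(1),\qquad r\to\infty .
\]
On the other hand, \(\cos(\varphi/\mu)\ge0\) for \(|\varphi|\le\pi\). So \eqref{Aver} and \eqref{Growth} give
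\(|f(re^{i\varphi})|\le4\exp(r^{1/\mu}\cos(\varphi/\mu))\), and by Jensen's formula
\[
\int_0^r\frac{n(t)}t\,dt\le\frac{r^{1/\mu}}{2\pi}\int_{-\pi}^\pi\cos\frac\varphi\mu\,d\varphi+O(1)
=\mu w+O(1).
\]
This is a contradiction. Hence the roots of \(f\) are simple and negative, and
\begin{equation}\label{Loc}
\text{each interval }(-x_j,-x_{j-1})\text{ contains exactly one root of }f .
\end{equation}
The order of \(f\) is less than one, so \(f\in\LP\) by Hadamard's factorization theorem.

By the P\'olya--Schur theorem, \eqref{Deff} means that \(\{k!\,\rho_k/\Gamma(\mu k+1)\}\) is a multiplier
sequence. The case \(\|\nu\|=1\) therefore follows by passing to the limit. Finally,
\[
\frac{k!\,\rho_k}{\Gamma(\mu k+1)}=\frac{k!\,\rho_k}{\Gamma(\frac\mu2k+1)}\cdot\gamma_{\mu/2,\,\mu}(k),
\]
and the last factor is a multiplier sequence by Remark \ref{RGauss}. So the statement for \(\mu/2\)
implies the statement for \(\mu\), and all \(\mu\ge2\) are covered.
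\end{proof}

\section{Quotients of Gamma functions as moment sequences.}

In this section \(0<a<b\) and \(\delta=b-a\). We bring \(\gamma_{a,b}\) into the form required by Theorem
\ref{TML} in two ways. The first uses the factor \(1/k!\) of \eqref{DefF} and leads to \(E_{1+\delta}\).
The second leaves this factor aside and leads to \(E_\delta\).

\begin{lem}\label{LBinet}
Let \(\mu=1+\delta\), \(A=\sqrt{a\mu/b}\) and \(R=a^a\mu^\mu/b^b\). There is a real measure \(\nu\) on
\([0,1]\) such that \(\|\nu\|\le\max(A,1/A)-1\) and
\[
\frac{\gamma_{a,b}(k)}{k!}=\frac{AR^k}{\Gamma(\mu k+1)}\Big(1-\int u^k\,d\nu(u)\Big),\qquad k=0,1,2,\dots
\]
\end{lem}

\begin{proof}
We use Binet's formula \cite[\S\,12.31]{WhWa}, a standard tool for such quotients (see, for example,
\cite{KaPr}). For \(p,s>0\) it reads
\[
\log\Gamma(ps+1)=\big(ps+\tfrac12\big)\log(ps)-ps+\tfrac12\log2\pi
+\int_0^\infty\Big(h_t(p)-\frac pt+\frac12\Big)e^{-st}\,\frac{dt}t,
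\]
where \(h_t(p)=(e^{t/p}-1)^{-1}\). Since \(a+\mu=1+b\), we obtain
\begin{equation}\label{Binet}
\frac{\Gamma(as+1)\,\Gamma(\mu s+1)}{\Gamma(s+1)\,\Gamma(bs+1)}
=AR^s\exp\int_0^\infty K(t)\,e^{-st}\,\frac{dt}t,
\end{equation}
with
\[
K(t)=h_t(a)+h_t(\mu)-h_t(1)-h_t(b)=\int_0^\delta\big(h_t'(1+p)-h_t'(a+p)\big)\,dp .
\]
The derivative \(h_t'(p)\) equals \(t^{-1}(y/\sinh y)^2\), where \(y=t/(2p)\), and so it increases with
\(p\). Hence \(K(t)\) has the sign of \(1-a\) for all \(t>0\). Let \(s\to0\) in \eqref{Binet}. The left hand
side tends to one, and by monotone convergence
\[
\int_0^\infty|K(t)|\,\frac{dt}t=|\log A| .
\]
In particular, \eqref{Binet} also holds for \(s=0\).

Let \(\lambda\) be the image of the measure \(K(t)\,dt/t\) under the map \(u=e^{-t}\). Denote by
\(\lambda^{*n}\) its \(n\)-th power with respect to multiplicative convolution, and put
\(\nu=-\sum_{n\ge1}\lambda^{*n}/n!\). Then \(\exp\int u^k\,d\lambda=1-\int u^k\,d\nu\), and
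\(\|\nu\|\le e^{\|\lambda\|}-1=e^{|\log A|}-1\).
\end{proof}

\begin{lem}\label{LInter}
There are a number \(R>0\), numbers \(C_n\ge1\) and positive measures \(\nu_n\) on \([0,1]\), with
\(\|\nu_n\|=1-1/C_n\), such that for each \(k\ge0\) the numbers
\[
\phi_n(k)=C_n\Big(1-\int u^k\,d\nu_n(u)\Big)
\]
are positive, do not decrease with \(n\), and tend to \(R^k\,\Gamma(\delta k+1)\,\gamma_{a,b}(k)\).
\end{lem}

\begin{proof}
Let \(z_j=j/b\). Let \(p_1\le p_2\le\cdots\) be the two sequences \(\{j/a\}_{j\ge1}\) and
\(\{j/\delta\}_{j\ge1}\) merged into one, with repetitions. The difference of the counting functions of
\(\{z_j\}\) and \(\{p_j\}\) is \(\fl{bt}-\fl{at}-\fl{\delta t}\), which takes only the values \(0\) and
\(1\). Therefore
\[
0<z_1\le p_1\le z_2\le p_2\le\cdots,
\]
and the series \(\sum(1/z_j-1/p_j)\) converges. Put
\[
\phi_n(s)=\prod_{1\le j\le n}\frac{1+s/z_j}{1+s/p_j}.
\]
Each factor is at least one for \(s\ge0\). By the Weierstrass product for \(1/\Gamma\), the limit of
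\(\phi_n(s)\) is \(R^s\,\Gamma(as+1)\Gamma(\delta s+1)/\Gamma(bs+1)\) for some \(R>0\).

After common factors are cancelled, the zeros and poles of \(\phi_n\) are simple and interlace, and the
rightmost of them is a zero. So all residues are negative:
\[
\phi_n(s)=C_n\Big(1-\sum_{j\le n}\frac{c_j}{s+p_j}\Big),\qquad c_j\ge0,\qquad
C_n=\prod_{j\le n}\frac{p_j}{z_j}.
\]
Take \(d\nu_n=\sum_{j\le n}c_ju^{p_j-1}\,du\). Its mass is found from \(\phi_n(0)=1\).
\end{proof}

\section{Jensen polynomials without multiple roots.}\label{SJen}

When \(a\) is small and \(\delta\) is close to one, neither lemma of the previous section suffices. In
this range we work with the Jensen polynomials themselves. Their degree is fixed, so under a
deformation no roots arrive from infinity, and real roots can leave the real axis only after a
collision. The following lemma rules out collisions.

\begin{lem}\label{LMult}
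Let \(Q\) be holomorphic in \(\mathbb{C}\setminus(-\infty,0]\), and assume that
\begin{gather}
|Q(s)|\le C(1+|s|^2)\quad\text{for }\re s\ge0,\ s\ne0,\label{Q1}\\
\re Q(i\tau)\le0\quad\text{for real }\tau\ne0 .\label{Q2}
\end{gather}
Let \(\gamma_k\) be positive numbers such that \(\gamma_{k-1}=Q(k)\gamma_k\) for \(k\ge1\). Then no Jensen
polynomial of \(\{\gamma_k\}\) has a multiple real root.
\end{lem}

\begin{proof}
Real roots of \(\mathscr{J}_n\) are negative. Suppose that \(-\xi<0\) is a multiple root, and put
\[
y(u)=\mathscr{J}_n(-\xi u)=\sum_{0\le k\le n}y_ku^k,\qquad\text{so that}\quad y(1)=y'(1)=0 .
\]
The coefficients satisfy \(kQ(k)y_k=-\xi(n-k+1)y_{k-1}\) for \(1\le k\le n\). In other words,
\[
\sum_{1\le k\le n}Q(k)\,ky_k\,u^k=-\xi u\,\big(ny(u)-uy'(u)\big).
\]
Multiply by \(y'(u)\) and integrate over \([0,1]\). Since \(y(1)=0\), integration by parts gives
\begin{equation}\label{Spos}
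S:=\sum_{1\le k,l\le n}Q(k)\,\frac{ky_k\cdot ly_l}{k+l}
=\xi\int_0^1\Big(\frac n2\,y(u)^2+u^2y'(u)^2\Big)du>0 .
\end{equation}

We compute \(S\) in a second way. Let
\[
Y(s)=\sum_{1\le l\le n}\frac{ly_l}{s+l}.
\]
Since \(\sum ly_l=y'(1)=0\), we have \(Y(s)=O(|s|^{-2})\) at infinity. By \eqref{Q1}, the function
\(Q(s)Y(s)Y(-s)\) is \(O(|s|^{-2})\) at infinity in the right half plane and is bounded there near
\(s=0\). Its only possible poles in this half plane are \(s=1,\dots,n\), and the residue at \(s=k\) is
\(-Q(k)Y(k)\,ky_k\). The residues add up to \(-S\). Integrating upwards along the imaginary axis and
closing the contour on the right, we get
\[
S=\frac1{2\pi}\int_{-\infty}^\infty Q(i\tau)\,|Y(i\tau)|^2\,d\tau .
\]
Taking real parts and using \eqref{Q2}, we find \(S\le0\). This contradicts \eqref{Spos}.
\end{proof}

In order to deform the function \(\gamma\) of Theorem \ref{TMer}, we allow its counting function to take
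real values.

\begin{defn}
A measurable real function \(N\) on \((0,\infty)\) is \textsf{admissible} if it satisfies \eqref{Corr} and
if, for some \(z\in[\frac12,1]\), it equals \(0\) on \((0,z)\) and \(1\) on \([z,1)\). For such \(N\) we put
\[
\gamma_N(s)=\exp\int_{1/2}^\infty N(t)\Big(\frac1t-\frac1{t+s}-\frac s{t^2}\Big)dt,\qquad s\ge0 .
\]
\end{defn}

The kernel equals \(-s^2/(t^2(t+s))\), so the integral converges. The integral of the kernel over
\([t_j,\infty)\) is \(\log(1+s/t_j)-s/t_j\). Thus the function \(N_0(t)=\fl t\) gives
\(\gamma_{N_0}(s)=e^{-C_0s}/\Gamma(s+1)\), where \(C_0\) is Euler's constant.

\begin{lem}\label{LQ}
If \(N\) is admissible, then \(Q(s)=\gamma_N(s-1)/\gamma_N(s)\) extends from \(s\ge1\) to a holomorphic
function in \(\mathbb{C}\setminus(-\infty,0]\) which satisfies \eqref{Q1} and \eqref{Q2}.
\end{lem}

\begin{proof}
We have
\begin{equation}\label{QG}
Q(s)=\exp\int_{1/2}^\infty N(t)\,G(t,s)\,dt,\qquad G(t,s)=\frac1{t+s}-\frac1{t+s-1}+\frac1{t^2}.
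\end{equation}
This formula defines \(Q\) outside \((-\infty,\frac12]\). For \(N=N_0\) it gives \(e^{C_0}s\). Put
\(D=N-N_0\), so that \(0\le D(t)\le t+1\). Evaluating the integral of \(G\) over \([z,1]\), we obtain
\begin{equation}\label{QD}
Q(s)=e^{C_0+1/z-1}\,\frac{(s+z-1)(s+1)}{s+z}\,\exp\int_1^\infty D(t)\,G(t,s)\,dt .
\end{equation}
The right hand side is holomorphic outside \((-\infty,0]\).

\emph{The growth.} Let \(\re s\ge0\), \(s\ne0\) and \(t\ge1\). Then \(|t+s|\) and \(|t+s-1|\) are at least
\(|s|\), and also at least \(t\) and \(t-1\) respectively. Moreover, \(\re\,(t+s-1)^{-1}\ge0\). Hence
\[
\re G\le2,\qquad|G|\le\frac1{t^2}+\frac1{|s|^2},\qquad\text{and}\quad
|G|=O\Big(\frac{1+|s|}{t^3}\Big)\ \text{ if }t\ge\max(2,|s|).
\]
If \(|s|\le2\), the first and third estimates show that the real part of the integral in \eqref{QD} is
bounded above. If \(|s|\ge2\), the second and third estimates bound it by
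\[
\int_1^{|s|}(t+1)\Big(\frac1{t^2}+\frac1{|s|^2}\Big)dt+O(1)=\log|s|+O(1).
\]
The rational factor in \eqref{QD} is \(O(1+|s|)\). This proves \eqref{Q1}.

\emph{The argument.} Since \(Q(\bar s)=\overline{Q(s)}\), it is enough to consider \(\tau>0\). By
\eqref{QG}, one value of \(\arg Q(i\tau)\) is
\[
\Theta(N)=\int_{1/2}^\infty N(t)\Big(\frac\tau{(t-1)^2+\tau^2}-\frac\tau{t^2+\tau^2}\Big)dt .
\]
The kernel is non-negative for \(t\ge\frac12\). By \eqref{Corr}, therefore,
\(\Theta(\fl t)\le\Theta(N)\le\Theta(\fl{2t})\). The integral of the kernel over \([t_j,\infty)\) equals
\(\arg(t_j-1+i\tau)-\arg(t_j+i\tau)\), with arguments in \((0,\pi)\). The sums of these differences over
\(t_j=1,2,\dots\) and over \(t_j=\frac12,\frac32,\dots\) both telescope. Consequently
\[
\Theta(\fl t)=\arg(i\tau)=\frac\pi2,\qquad
\Theta(\fl{2t})=\frac\pi2+\arg\Big(-\frac12+i\tau\Big)<\frac{3\pi}2 .
\]
This proves \eqref{Q2}.
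\end{proof}

\begin{proof}[Proof of Theorem \ref{TMer}]
On \((0,1)\) the counting function \(N\) is non-decreasing, since \(\gamma\) has no poles in \((-1,0)\). By
\eqref{Corr}, it vanishes on \((0,\frac12)\) and takes only the values \(0\) and \(1\) on \((0,1)\). So \(N\)
is admissible. Summing the contributions of the zeros and the poles, we find that
\(\gamma(s)=ce^{\alpha s}\gamma_N(s)\) for \(s\ge0\), with \(c>0\) and real \(\alpha\). It is enough to treat
\(\gamma_N\).

For \(0\le\theta\le1\) let \(N_\theta\) be the admissible function which has the parameter
\(z_\theta=1-\theta(1-z)\) and equals \(\fl t+\theta(N(t)-\fl t)\) for \(t\ge1\). This family joins
\(N_0=\fl t\) to \(N_1=N\). Fix \(n\). The \(n\)-th Jensen polynomial of \(\{\gamma_{N_\theta}(k)\}\) has degree
\(n\), and its coefficients are positive and continuous in \(\theta\).

Let \(T\) be the set of those \(\theta\) for which all roots of this polynomial are real. The set \(T\) is
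closed, and \(0\in T\) by Laguerre's theorem. If \(\theta\in T\), then the \(n\) real roots are simple by
Lemmas \ref{LMult} and \ref{LQ}, so they remain real under a small real perturbation of the
coefficients. Thus \(T\) is also open in \([0,1]\), and \(1\in T\). As \(n\) is arbitrary, the
P\'olya--Schur theorem completes the proof.
\end{proof}

\section{Location of the roots: proofs of Theorems \ref{TCC}, \ref{TClass} and \ref{THalf}.}

As before, \(\delta=b-a\).

\begin{proof}[Proof of Theorem \ref{TCC}]
Apply Lemma \ref{LBinet} with \(a=m\) and \(b=m+1\). Here \(\mu=2\), \(R=R_m\) and
\(1\le A^2=2m/(m+1)<2\), so \(\|\nu\|<\sqrt2-1\). Thus \(F_{m,m+1}(x)=Af(R_mx)\), where \(f\) is the function
\eqref{Deff}. The assertion follows from Theorem \ref{TML} and from \eqref{Loc} with \(x_j=\pi^2j^2\).
\end{proof}

\begin{proof}[Proof of Statement 1 of Theorem \ref{THalf}]
If \(a=0\) or \(a=b\), the statement follows from Laguerre's theorem. Let \(0<a<b\). By the theorems of
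P\'olya--Schur and Laguerre, the function \(W(x)=\sum g_kx^k/\Gamma(\delta k+1)\) belongs to \(\LP\). Since
\(W(0)>0\), its product representation shows that
\[
0<|W(ux)|\le|W(x)|\qquad\text{for }\re x\ge0,\ 0\le u\le1 .
\]
In the notation of Lemma \ref{LInter}, we therefore have for \(\re x\ge0\)
\[
\Big|\sum_k\frac{\phi_n(k)g_kx^k}{\Gamma(\delta k+1)}\Big|
=C_n\Big|W(x)-\int W(ux)\,d\nu_n(u)\Big|\ge C_n(1-\|\nu_n\|)\,|W(x)|=|W(x)| .
\]
The sequence \(\gamma_{a,b}(k)\) is bounded, so we may let \(n\to\infty\) by dominated convergence. This
gives \(\big|\sum\gamma_{a,b}(k)g_k(Rx)^k\big|\ge|W(x)|>0\). The particular cases correspond to \(e^x\) and
\((1+x)^n\).
\end{proof}

\begin{proof}[Proof of Statement 2 of Theorem \ref{THalf}]
Now \(a>0\), \(0<\delta<1\), and \(b/a\) is not an integer. By Stirling's formula the order of \(F_{a,b}\) is
\(1/(1+\delta)\). This is not an integer, so there are infinitely many roots. None of them lies on
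\([0,\infty)\).

On the negative axis we need the first term of Wright's asymptotic expansion \cite{Wr}, which we
derive for completeness. For \(x>0\) put
\[
H(s)=\frac{\Gamma(s)\,\Gamma(1-as)}{\Gamma(1-bs)}\,x^{-s}.
\]
In every vertical strip \(H(s)\) decays, up to a power of \(|s|\), like
\(\exp(-\frac\pi2(1-\delta)|\im s|)\). On the lines \(s=-w\), \(\re w=n+\frac12\), \(n\ge1\), the reflection
formula and Stirling's formula give, for fixed \(x\),
\[
\log|H(-w)|\le-(1+\delta)\re w\,\log|w|-\frac\pi2(1-\delta)|\im w|+O(\re w+\log|w|).
\]
So the integrals over these lines tend to zero as \(n\to\infty\). Summing the residues at
\(s=0,-1,-2,\dots\), we obtain
\[
F_{a,b}(-x)=\frac1{2\pi i}\int_{\re s=1/(2a)}H(s)\,ds .
\]
Move the line of integration to \(\re s=3/(2a)\). We cross only the pole \(s=1/a\), and so
\[
F_{a,b}(-x)=\frac{\Gamma(1/a)}{a\,\Gamma(1-b/a)}\,x^{-1/a}+O\big(x^{-3/(2a)}\big),\qquad x\to+\infty .
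\]
The coefficient is not zero, because \(b/a\) is not an integer. Hence there are only finitely many real
roots.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TClass}]
\emph{Necessity.} If \(a\le b\) and none of (i)--(iii) holds, then \(F_{a,b}\notin\LP\) by Statement 2 of
Theorem \ref{THalf}. Let \(a>b\). The function \(\Gamma(2p+1)/\Gamma(p+1)^2\) is strictly increasing for
\(p\ge0\), because \(\Gamma'/\Gamma\) is strictly increasing. Therefore
\(\gamma_{a,b}(1)^2<\gamma_{a,b}(2)\), and the Jensen polynomial \(\mathscr{J}_2\) has non-real roots.

\emph{Sufficiency.} Conditions (i) and (ii) are covered by Remark \ref{RGauss}. Let \(a>0\) and
\(\delta\ge1\). We distinguish four cases.

\smallskip\noindent
\textbf{1.} \(\delta\ge2\). By Theorem \ref{TML} with \(\mu=\delta\), the numbers
\(k!\,\phi_n(k)/\Gamma(\delta k+1)\) from Lemma \ref{LInter} form a multiplier sequence. Multiply it by the
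multiplier sequence \(\{R^{-k}/k!\}\) and let \(n\to\infty\). The limit is \(\{\gamma_{a,b}(k)\}\).

\smallskip\noindent
\textbf{2.} \(1\le\delta<2\) and \(a\ge\frac14\). In Lemma \ref{LBinet} we have \(\mu\ge2\) and
\[
\frac14<\frac{1+\delta}{1+4\delta}\le A^2=\frac{a(1+\delta)}{a+\delta}<3 .
\]
Thus \(\frac12<A<2\) and \(\|\nu\|<1\). By Theorem \ref{TML}, \(F_{a,b}\in\LP\).

\smallskip\noindent
\textbf{3.} \(b\le2\). Then \(a\le1\), so \(\gamma_{a,b}\) has no poles in \((-1,0)\). Its counting function is
\(N(t)=\fl{bt}-\fl{at}\). Clearly \(N(t)\le\fl{2t}\). Also \(N(t)\ge\fl t\), because
\(\fl{bt}\ge\fl{at+t}\ge\fl{at}+\fl t\). Theorem \ref{TMer} applies.

\smallskip\noindent
\textbf{4.} \(1\le\delta<2\), \(a<\frac14\) and \(b>2\). Choose a positive integer \(q\) with
\(\frac14\le qa<\frac12\). Then \(1<b-qa<2\), and \(\gamma_{a,b}=\gamma_{a,qa}\cdot\gamma_{qa,b}\). The first
factor gives a multiplier sequence by Remark \ref{RGauss}, and the second by Case~2.

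\smallskip
These cases exhaust all possibilities.
\end{proof}

\section{Concluding remarks.}

\noindent\textbf{1.} Theorem \ref{TML} applies to sequences which are unrelated to the Gamma function. Let
\[
\phi(s)=\alpha+\beta s+\int_{[0,1)}(1-u^s)\,d\lambda(u),\qquad\alpha,\beta\ge0,\quad\lambda\ge0,
\]
be a Bernstein function. Restrict \(\lambda\) to \([0,1-\varepsilon]\) and replace \(\beta s\) by
\(\beta(1-e^{-\varepsilon s})/\varepsilon\). The values of the resulting function at the integers have the
form \(C\rho_k\), with \(C\ge0\) and \(\rho_k\) as in Theorem \ref{TML}. Letting \(\varepsilon\to0\), we
conclude that \(\sum\phi(k)x^k/\Gamma(\mu k+1)\in\LP\) for every \(\mu\ge2\). Examples are
\(\phi(k)=\log(k+1)\) and \(\phi(k)=k^p\) with \(0<p\le1\).

\medskip\noindent\textbf{2.} Theorem \ref{TMer} allows several Gamma functions in the numerator, and poles
of higher order. If \(a_1,\dots,a_r>0\) and \(1+a_1+\dots+a_r\le b\le2\), the argument of Case~3 shows that
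\[
\Big\{\frac{\Gamma(a_1k+1)\cdots\Gamma(a_rk+1)}{\Gamma(bk+1)}\Big\}_{k\ge0}
\]
is a multiplier sequence.

\medskip\noindent\textbf{3.} We have not characterized all meromorphic functions which interpolate
multiplier sequences, so Problem 1.1 of \cite{CrCs} in its full generality is not settled here. The
assumption on the poles in Theorem \ref{TMer} serves to keep \(Q\) holomorphic in the right half plane,
and we do not know whether it is needed.

\medskip\noindent\textbf{Question.} \textit{Does Theorem \ref{TMer} remain true if \(\gamma\) is allowed to
have poles in \((-1,0)\)?}

\end{document}
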